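\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\e}{\varepsilon}
\newcommand{\wh}{\widehat}
\newcommand{\ulo}{u_{\mathrm{lo}}}
\DeclareMathOperator{\sgn}{sgn}

\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem{pro}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}

\begin{document}

\title[Modified scattering for a fractional NLS]{A short proof of modified scattering for a fractional Schr\"odinger equation in one dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Ionescu and Pusateri on global existence and modified scattering for small solutions of
\[
i\partial_tu-|\partial_x|^{1/2}u=c_0|u|^2u+c_1u^3+c_2u\bar u^2+c_3\bar u^3,\qquad c_0\in\R,\quad c_1,c_2,c_3\in\C.
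\]
On the orbits $x=yt^2$ of the scaling vector field, the phase in Duhamel's formula is a quadratic polynomial in $t$. As a result, a single one-dimensional Fresnel estimate gives both the linear asymptotics and the asymptotic equation for the profile. Frequencies close to the origin are treated by a parity argument. No Littlewood--Paley decompositions, multilinear multipliers or wave packets are used.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This paper concerns small solutions $u:\R_x\times[0,\infty)_t\to\C$ of
\begin{equation}\label{model}
i\partial_tu-\Lambda u=\N(u):=c_0|u|^2u+c_1u^3+c_2u\bar u^2+c_3\bar u^3,\qquad u(0)=u_0,
\end{equation}
where $\Lambda=|\partial_x|^{1/2}$, the coefficient $c_0$ is real, and $c_1,c_2,c_3$ are complex. Ionescu and Pusateri \cite{IP} proposed this equation as a model for two-dimensional gravity water waves, which have the same dispersion relation $\Lambda(\xi)=|\xi|^{1/2}$. Our purpose is to give an elementary proof of their main result. We write $\wh h(\xi)=\int_\R e^{-ix\xi}h(x)\,dx$.

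\begin{theo}\label{main}
Let $N_0=100$ and $p_0\in(0,1/1000]$. There is $\overline\e=\overline\e(p_0)>0$ such that, whenever
\begin{equation}\label{data}
\e_0:=\|u_0\|_{H^{N_0}}+\|x\partial_xu_0\|_{L^2}+\|(1+|\xi|)^{10}\wh{u_0}\|_{L^\infty}\le\overline\e,
\end{equation}
the problem \eqref{model} has exactly one solution $u\in C([0,\infty):H^{N_0})$. Its profile $f(t):=e^{it\Lambda}u(t)$ satisfies, for all $t\ge0$,
\begin{equation}\label{concl1}
(1+t)^{-p_0}\big[\|f(t)\|_{H^{N_0}}+\|x\partial_xf(t)\|_{L^2}\big]+\|(1+|\xi|)^{10}\wh f(\xi,t)\|_{L^\infty_\xi}\lesssim\e_0.
\end{equation}
Moreover, if
\begin{equation}\label{defg}
H(\xi,t):=\frac{2c_0}{\pi}|\xi|^{3/2}\int_0^t|\wh f(\xi,s)|^2\frac{ds}{s+1},\qquad g(\xi,t):=e^{iH(\xi,t)}\wh f(\xi,t),
\end{equation}
then there is $w_\infty\in L^\infty$ such that, with $p_1=1/50$ and for all $t\geq0$,
\begin{equation}\label{concl2}
\|(1+|\xi|)^{10}g(\xi,t)-w_\infty(\xi)\|_{L^\infty_\xi}\lesssim\e_0(1+t)^{-p_1}.
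\end{equation}
\end{theo}

{\bf Remark:} This is \cite[Theorem 1.1]{IP} with an explicit value of $p_1$. No estimate from \cite{IP} is used below. Beyond elementary analysis, we rely only on the standard inequality
\begin{equation}\label{product}
\|vw\|_{H^{N_0}}\lesssim\|v\|_{L^\infty}\|w\|_{H^{N_0}}+\|w\|_{L^\infty}\|v\|_{H^{N_0}}.
\end{equation}
Implicit constants depend only on $c_0,\dots,c_3$.

\subsection{Previous results on modified scattering}
For the cubic Schr\"odinger equation on the line, modified scattering goes back to Ozawa \cite{Oz} and Hayashi and Naumkin \cite{HN}. Other proofs were found by Lindblad and Soffer \cite{LS}, who derive an ordinary differential equation along rays, by Kato and Pusateri \cite{KP}, who use stationary phase in frequency space, and by Ifrim and Tataru \cite{IT1}, who test the solution against wave packets.

The proof of Theorem \ref{main} in \cite{IP} develops the approach of \cite{KP}. The three interacting frequencies are decomposed dyadically, and the pieces are estimated case by case, using multiplier bounds and integration by parts in frequency or in time. Zhang and Zhao \cite{ZZ} use this approach for the dispersion $|\partial_x|^\alpha$, $1/3<\alpha<1$, with the nonlinearity $|u|^2u$. Further results on fractional equations are due to Saut and Wang \cite{SW} and to Hayashi and Naumkin \cite{HN2,HN3}.

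Wave packet testing gives a much simpler treatment of water waves \cite{IT2}, and it applies to general dispersion relations \cite{IT3}. These works do not contain Theorem \ref{main}. In \cite{IT3} the dispersion relation is smooth and the nonlinearity is gauge invariant. In \cite{IT2} the asymptotic equation is derived for $t^{-1/9}\lesssim|x|/t\lesssim t^{1/9}$, that is, away from zero frequency. By contrast, \eqref{concl1} and \eqref{concl2} are uniform down to $\xi=0$, where $\Lambda$ is singular.

\subsection{Main ideas}
Let $S:=t\partial_t+2x\partial_x$ be the scaling vector field. For $\xi\neq0$ and $t>0$ we define
\begin{equation}\label{defA}
x_\xi(t):=t\Lambda'(\xi)=\frac{t\sgn\xi}{2|\xi|^{1/2}},\qquad
A(\xi,t):=\Big(\frac{2}{\pi t}\Big)^{1/2}|\xi|^{3/4}e^{i\pi/4-it\Lambda(\xi)/2}.
\end{equation}
The proof makes precise two reciprocal approximations,
\[
u(x_\xi(t),t)\approx A(\xi,t)\wh f(\xi,t),\qquad
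\int e^{it\Lambda(\xi)}\wh F(\xi,t)\,dt\approx\int\frac{F(x_\xi(t),t)}{A(\xi,t)}\,dt.
\]
Both come from the phase $x\xi-t\Lambda(\xi)$. This phase is exactly quadratic in $|\xi|^{1/2}$, which is classical and gives the first formula. It is also exactly quadratic in $t$ on each orbit $x=yt^2$ of $S$. This gives the second formula, with an error involving only $F$ and $SF$. Since $S$ obeys the Leibniz rule, we can take $F=\N(u)$ without examining any frequency interactions. We obtain $i\partial_t\wh f\approx A^{-1}\N(A\wh f)$, and the phase correction can be read off.

We use this argument for $|\xi|\gtrsim t^{-3/5}$. For smaller $\xi$ we use the fact that the positive and negative frequency parts of $u$ are approximate eigenfunctions of $4(x/t)^2\partial_x$, with eigenvalues $\pm i$. A product of three such functions has an eigenvalue that is an odd multiple of $i$, hence nonzero. Its Fourier transform is therefore small near the origin.

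Several ingredients are borrowed. The norms, the phase correction and the bootstrap scheme are those of \cite{IP}. The vector field $S$ is standard for water waves, and is used for fractional NLS in \cite{ZZ}. Beichman \cite{Be} studied linear waves on the curves $x=yt^2$, and proved $L^2$ bounds for the corresponding oscillatory integrals in $t$. The eigenfunction identity \eqref{eigen} is a fixed-time form of an identity of Wu \cite[Proposition 3.1]{Wu}, which Su and Wang \cite{SuW} use to move derivatives within products; see also \cite{IT2}. The estimate \eqref{smoothing} is the Kato smoothing effect, as in \cite{KPV}, and Lemma \ref{fresnel} is textbook stationary phase. What we have not found in the literature is the derivation of the asymptotic equation from Lemma \ref{ray}, and its combination with the parity argument. The method is specific to the exponent $1/2$.

\medskip
In section \ref{sec2} we deduce Theorem \ref{main} from the local theory, a bootstrap proposition and a linear estimate. The linear estimate is proved in section \ref{sec3}. Section \ref{sec4} contains the energy estimates and reduces the bootstrap proposition to two lemmas, which are proved in sections \ref{sec5} and \ref{sec6}.

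\section{Proof of Theorem \ref{main}}\label{sec2}

We use the norms
\[
\|h\|_W:=\|h\|_{L^2}+\|x\partial_xh\|_{L^2}\approx\|\wh h\|_{L^2}+\|\xi\partial_\xi\wh h\|_{L^2},\qquad
\|h\|_Z:=\|(1+|\xi|)^{10}\wh h\|_{L^\infty}.
\]
If $h\in W$ then $\wh h$ is locally absolutely continuous on $\R\setminus\{0\}$, and we work with this representative. Note also that $\|h\|_{L^2}+\|\wh h\|_{L^1}\lesssim\|h\|_Z$.

\begin{pro}\label{local}
If $u_0\in H^{N_0}\cap W\cap Z$, then \eqref{model} has a unique maximal solution $u\in C([0,T^*):H^{N_0})$. This solution is $C^1$ in $(x,t)$, and $\|u(t)\|_{H^{N_0}}$ is unbounded if $T^*<\infty$. The map $t\mapsto f(t)$ is continuous into $Z$, and for $\xi\ne0$
\begin{equation}\label{duhamel}
\partial_t\wh f(\xi,t)=-ie^{it\Lambda(\xi)}\wh{\N(u)}(\xi,t),\qquad(1+|\xi|)^{N_0}|\wh{\N(u)}(\xi,t)|\lesssim\|u(t)\|_{H^{N_0}}^3.
\end{equation}
\end{pro}

\begin{proof}
Since $H^{N_0}$ is an algebra, Picard iteration gives existence, uniqueness and the continuation criterion. The equation gives $u\in C^1([0,T^*):H^{N_0-1})$. The identity in \eqref{duhamel} is Duhamel's formula. The inequality follows from the Cauchy--Schwarz bound $(1+|\xi|)^{N_0}|\wh{vw}(\xi)|\lesssim\|v\|_{H^{N_0}}\|w\|_{H^{N_0}}$. Together they give continuity into $Z$.
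\end{proof}

Most of the work goes into the following a priori estimates.

\begin{pro}\label{bootstrap}
There are constants $\e_*\in(0,1]$ and $C_*\geq1$ with the following property. Let $u\in C([0,T_0]:H^{N_0})$ solve \eqref{model}, let $\e_0$ be as in \eqref{data}, and suppose that
\begin{equation}\label{boot}
X(t):=\|f(t)\|_Z+(1+t)^{1/2}\|u(t)\|_{L^\infty}\le\e_1\qquad\text{for }t\in[0,T_0],
\end{equation}
where $\e_0\le\e_1\le\e_*$. Then

(i) for $t\in[0,T_0]$,
\begin{equation}\label{energy}
\|f(t)\|_{H^{N_0}}+\|f(t)\|_W+\|Su(t)\|_{L^2}\lesssim\e_0(1+t)^{C_*\e_1^2};
\end{equation}

(ii) for $0\le t_1\le t_2\le T_0$,
\begin{equation}\label{cauchy}
\big\|(1+|\xi|)^{10}[g(\xi,t_2)-g(\xi,t_1)]\big\|_{L^\infty_\xi}\lesssim\e_1^3(1+t_1)^{-1/50}.
\end{equation}
\end{pro}

We also need the asymptotics of the linear flow.

\begin{lem}\label{linear}
If $h\in W\cap Z$, $t\ge1$ and $\xi\ne0$, then
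\begin{equation}\label{asymp}
\big|(e^{-it\Lambda}h)(x_\xi(t))-A(\xi,t)\wh h(\xi)\big|\lesssim t^{-7/10}(\|h\|_W+\|h\|_Z).
\end{equation}
Consequently, for all $t\geq0$,
\begin{equation}\label{decay}
\|e^{-it\Lambda}h\|_{L^\infty}\lesssim(1+t)^{-1/2}\|h\|_Z+(1+t)^{-7/10}\|h\|_W.
\end{equation}
\end{lem}

\begin{proof}[Proof of Theorem \ref{main}]
Set $\e_1=C_1\e_0$, with $C_1$ a large constant. Take $\overline\e$ so small that $\e_1\le\e_*$ and $C_*\e_1^2\le p_0$. The function $X$ is continuous on $[0,T^*)$, and $X(0)\lesssim\e_0$.

Suppose that \eqref{boot} holds on $[0,T_0]$. Since $c_0$ is real we have $|g|=|\wh f|$, so \eqref{cauchy} gives $\|f(t)\|_Z\lesssim\e_0+\e_1^3$. By \eqref{energy} and \eqref{decay}, it follows that $X(t)\le C(\e_0+\e_1^3)$ on $[0,T_0]$, with $C$ independent of $C_1$. This is at most $\e_1/2$ if we fix $C_1$ large and then take $\overline\e$ small. By continuity, \eqref{boot} holds on all of $[0,T^*)$.

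Now \eqref{energy} shows that $T^*=\infty$, and \eqref{concl1} follows from \eqref{boot} and \eqref{energy}. By \eqref{cauchy}, the functions $(1+|\xi|)^{10}g(\xi,t)$ converge in $L^\infty$ as $t\to\infty$, at the rate \eqref{concl2}.
\end{proof}

\section{Proof of Lemma \ref{linear}}\label{sec3}

The following stationary phase estimate will be used here and again in section \ref{sec5}.

\begin{lem}\label{fresnel}
Let $a\in\R\setminus\{0\}$, $r_0\in\R$ and $k(r):=(|a|^{1/2}+|a(r-r_0)|)^{-1}$. If $G$ is absolutely continuous on $[\alpha,\beta]$, then
\[
\int_\alpha^\beta e^{ia(r-r_0)^2}G(r)\,dr=\Big(\frac{\pi}{|a|}\Big)^{1/2}e^{i\pi(\sgn a)/4}\,G(r_0)+E,
\]
where the first term on the right is omitted if $r_0\notin(\alpha,\beta)$, and
\[
|E|\lesssim k(\alpha)|G(\alpha)|+k(\beta)|G(\beta)|+\int_\alpha^\beta k(r)|G'(r)|\,dr.
\]
\end{lem}

\begin{proof}
Let $K(r):=\int_{-\infty}^re^{ia(s-r_0)^2}ds$ for $r<r_0$ and $K(r):=-\int_r^\infty e^{ia(s-r_0)^2}ds$ for $r>r_0$. Rescaling the bound $|\int_b^\infty e^{\pm is^2}ds|\lesssim(1+b)^{-1}$, $b\geq0$, gives $|K|\lesssim k$. The jump $K(r_0-)-K(r_0+)$ is the Fresnel integral $(\pi/|a|)^{1/2}e^{i\pi(\sgn a)/4}$. Now integrate $K'G$ by parts on each side of $r_0$.
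\end{proof}

We turn to \eqref{asymp}. Splitting $\wh h$ at the origin and reflecting, we may assume that $\wh h$ is supported in $[0,\infty)$ and that $\|h\|_W+\|h\|_Z\le1$. Taking the square root of the frequency as a new variable, we have
\begin{equation}\label{rep}
(e^{-it\Lambda}h)(x)=\frac1\pi\int_0^\infty e^{ixr^2-itr}G(r)\,dr,\qquad G(r):=r\wh h(r^2).
\end{equation}
Here
\[
|G(r)|\le r(1+r^2)^{-10},\qquad\int_0^\infty|G'(r)|^2r\,dr=\frac12\int_0^\infty|\wh h(\eta)+2\eta\,\wh h'(\eta)|^2d\eta\lesssim1.
\]
The part of the integral in \eqref{rep} outside $[\alpha,\beta]:=[t^{-1},t^{1/5}]$ is $O(t^{-2})$.

Let $x=x_\xi(t)$ and $r_0:=t/(2x)=|\xi|^{1/2}\sgn\xi$. The phase is $x(r-r_0)^2-t^2/(4x)$, and we apply Lemma \ref{fresnel} on $[\alpha,\beta]$ with $a=x$. If $r_0\in(\alpha,\beta)$, the main term contributes
\[
(\pi x)^{-1/2}e^{i\pi/4-it^2/(4x)}r_0\wh h(r_0^2)=A(\xi,t)\wh h(\xi).
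\]
Otherwise there is no main term, and $|A(\xi,t)\wh h(\xi)|\lesssim t^{-2}$.

It remains to bound $E$. For $r\in[\alpha,\beta]$, either $|2xr-t|\ge t/2$ or $|x|\ge t^{4/5}/4$. Hence $k(r)\lesssim(t^{2/5}+|2xr-t|)^{-1}$, and the two boundary terms are $O(t^{-1})$. Treating the same two regions separately, and substituting $s=2xr$ in the second one, we get
\[
\int_\alpha^\beta k(r)^2\frac{dr}r\lesssim t^{-2}\log\frac\beta\alpha+\int_{t/2}^{3t/2}\frac{1}{(t^{2/5}+|s-t|)^2}\frac{ds}s\lesssim t^{-7/5}.
\]
By Cauchy--Schwarz, $\int_\alpha^\beta k|G'|\,dr\lesssim t^{-7/10}$. This proves \eqref{asymp}.

Every $x\ne0$ is of the form $x_\xi(t)$, so \eqref{decay} follows for $t\ge1$. For $t\le1$ it follows from $\|\wh h\|_{L^1}\lesssim\|h\|_Z$. \qed

\section{Proof of Proposition \ref{bootstrap}}\label{sec4}

\subsection{Proof of part (i)}
By \eqref{product} and \eqref{boot} we have $\|\N(u)\|_{H^{N_0}}\lesssim\e_1^2(1+t)^{-1}\|u\|_{H^{N_0}}$. Gronwall's inequality then gives the bound on $\|f\|_{H^{N_0}}=\|u\|_{H^{N_0}}$.

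For $\mu\in[1/2,1)$, the function $u_\mu(x,t):=\mu^{1/2}u(\mu^2x,\mu t)$ solves the same equation as $u$, and it also satisfies $\|u_\mu(t)\|_{L^\infty}\le\e_1(1+t)^{-1/2}$. Applying Gronwall's inequality to the difference, we obtain
\[
\|u(t)-u_\mu(t)\|_{L^2}\le(1+t)^{C\e_1^2}\|u(0)-u_\mu(0)\|_{L^2}\lesssim(1+t)^{C\e_1^2}(1-\mu)\|u_0\|_W.
\]
As $\mu\to1$, the quotient $(u-u_\mu)/(1-\mu)$ tends pointwise to $Su+u/2$. Fatou's lemma gives the bound on $Su$.

Finally, let $L:=2x\partial_x-it\Lambda$. Taking Fourier transforms and using $2\xi\Lambda'(\xi)=\Lambda(\xi)$, we see that
\begin{equation}\label{commute}
Le^{-it\Lambda}h=e^{-it\Lambda}(2x\partial_xh).
\end{equation}
By the equation, $Lu=Su+it\N(u)$. Thus $\|x\partial_xf\|_{L^2}\lesssim\|Su\|_{L^2}+\e_1^2\|u\|_{L^2}$, which completes the proof of \eqref{energy}. \qed

\subsection{Proof of part (ii)}
Let $p:=1/1000$, and assume that $C_*\e_*^2\le p$. Fix $T\in[1,T_0]$ and let $J:=[T,\min(2T,T_0)]$. By \eqref{boot} and \eqref{energy}, for $t\in J$ we have
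\begin{equation}\label{bounds}
\|f\|_Z+\|u\|_{L^2}\lesssim\e_1,\qquad\|u\|_{L^\infty}\lesssim\e_1T^{-1/2},\qquad\|f\|_W+\|Su\|_{L^2}\lesssim\e_1T^p.
\end{equation}
By \eqref{defg} and \eqref{duhamel},
\begin{equation}\label{dtg}
i\partial_tg=e^{iH}\big[e^{it\Lambda(\xi)}\wh{\N(u)}-(\partial_tH)\wh f\,\big],\qquad
|\partial_tH|\lesssim\frac{\e_1^2\,|\xi|^{3/2}}{(1+t)(1+|\xi|)^{20}}.
\end{equation}
The two main estimates are the following.

\begin{lem}\label{medium}
If $|\xi|\ge T^{-3/5}$ and $t_1,t_2\in J$, then $|g(\xi,t_2)-g(\xi,t_1)|\lesssim\e_1^3T^{-3/20+3p}$.
\end{lem}

\begin{lem}\label{low}
If $\e_*$ is small enough, then
\[
M:=\int_J\sup_{|\xi|\le T^{-3/5}}|\wh{\N(u)}(\xi,t)|\,dt\lesssim\e_1^3T^{-1/10+2p}.
\]
\end{lem}

Assuming these lemmas, we prove \eqref{cauchy}. From \eqref{duhamel}, \eqref{energy} and \eqref{dtg} we get the crude bound
\begin{equation}\label{crude}
(1+|\xi|)^{10}|\partial_tg|\lesssim\e_1^3\big[(1+t)^{3p}(1+|\xi|)^{-90}+(1+t)^{-1}(1+|\xi|)^{-18}\big],\qquad t\in[0,T_0].
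\end{equation}
This settles the case $t_1,t_2\le1$. For $t_1,t_2\in J$ we have
\[
(1+|\xi|)^{10}|g(\xi,t_2)-g(\xi,t_1)|\lesssim\e_1^3\cdot
\begin{cases}
T^{-1/8+3p}&\text{if }|\xi|\ge T^{1/80},\text{ by \eqref{crude}},\\
T^{-1/40+3p}&\text{if }T^{-3/5}\le|\xi|\le T^{1/80},\text{ by Lemma \ref{medium}},\\
T^{-1/10+2p}&\text{if }|\xi|\le T^{-3/5},\text{ by Lemma \ref{low} and \eqref{dtg}}.
\end{cases}
\]
All three exponents are less than $-1/50$. Summing over dyadic time intervals gives \eqref{cauchy}. \qed

\section{Proof of Lemma \ref{medium}}\label{sec5}

We fix $\xi\neq0$ and write $\tau:=\Lambda(\xi)$ and $A=A(\xi,t)$. We first reduce Duhamel's integral to an integral along the ray $x=x_\xi(t)$.

\begin{lem}\label{ray}
Let $1/\tau\le t_1<t_2$, and let $F$ be $C^1$ and integrable on $\R\times[t_1,t_2]$. Then
\[
\Big|\int_{t_1}^{t_2}\Big[e^{it\tau}\wh F(\xi,t)-\frac{F(x_\xi(t),t)}{A(\xi,t)}\Big]dt\Big|\lesssim t_2\sup_{t\in[t_1,t_2]}\int_\R\kappa\,(|F|+|SF|)\,dx,
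\]
where $\kappa(x,t):=\big((t\tau)^{1/2}+|t\tau-2x\xi|\big)^{-1}$.
\end{lem}

\begin{proof}
By reflection we may assume that $\xi=\tau^2>0$. The substitution $x=yt^2$ gives
\[
\int_{t_1}^{t_2}e^{it\tau}\wh F(\xi,t)\,dt=\int_\R\int_{t_1}^{t_2}e^{i(t\tau-y\xi t^2)}G_y(t)\,dt\,dy,\qquad G_y(t):=t^2F(yt^2,t).
\]
For $y\neq0$ we have
\[
t\tau-y\xi t^2=-y\xi(t-t_*)^2+\frac{t_*\tau}2,\qquad t_*:=\frac1{2y\tau},\qquad G_y'(t)=t\,(2F+SF)(yt^2,t).
\]
We apply Lemma \ref{fresnel} to the inner integral, with $a=-y\xi$ and $r_0=t_*$.

A main term appears only when $t_*\in(t_1,t_2)$, and then $y>0$. We integrate it in $y$, using $t_*$ as the variable. Since $y\xi=\tau/(2t_*)$, $yt_*^2=x_\xi(t_*)$ and $|dy|=dt_*/(2\tau t_*^2)$, the result is
\[
\int_{t_1}^{t_2}\Big(\frac{2\pi t_*}{\tau}\Big)^{1/2}e^{-i\pi/4+it_*\tau/2}F(x_\xi(t_*),t_*)\,\frac{dt_*}{2\tau}=\int_{t_1}^{t_2}\frac{F(x_\xi(t),t)}{A(\xi,t)}\,dt.
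\]

In terms of $x=yt^2$, the weight in Lemma \ref{fresnel} is $k=t\,(|x\xi|^{1/2}+|x\xi-t\tau/2|)^{-1}$. Either $|x\xi|\ge t\tau/4$ or $|x\xi-t\tau/2|\ge t\tau/4$, and $t\tau\ge1$. Hence $k\lesssim t\kappa$. Since $dy=t^{-2}dx$ at fixed $t$, the errors integrate to at most a constant times
\[
\sum_{j=1}^2t_j\int_\R(\kappa|F|)(x,t_j)\,dx+\int_{t_1}^{t_2}\int_\R\kappa\,|2F+SF|\,dx\,dt.\qedhere
\]
\end{proof}

We now prove Lemma \ref{medium}. Let $|\xi|\ge T^{-3/5}$ and $t_1<t_2$ in $J$. Note that $t\tau\ge T^{7/10}\geq1$ on $J$.

\medskip
{\bf Step 1.} We apply Lemma \ref{ray} to $F(x,t):=e^{iH(\xi,t)}\N(u(x,t))$. Since $|t\partial_tH|\lesssim1$, the Leibniz rule gives $|F|+|SF|\lesssim|u|^2(|u|+|Su|)$. By \eqref{bounds}, the error is therefore $\lesssim\e_1T^{1+p}\sup_{t\in J}\|\kappa u^2\|_{L^2_x}$.

In the region $|x|\le|x_\xi(t)|/2$ we have $\kappa\le2/(t\tau)\lesssim T^{-7/10}$, while $\|u^2\|_{L^2}\lesssim\e_1^2T^{-1/2}$. In the remaining region, $x=x_\eta(t)$ for some $|\eta|\le4|\xi|$. There \eqref{asymp} gives
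\[
|u(x,t)|^2\lesssim\e_1^2T^{-1}\big[|\eta|^{3/2}(1+|\eta|)^{-20}+T^{-2/5+2p}\big]\lesssim\e_1^2T^{-1}|\xi|^{5/8},
\]
because $|\xi|^{5/8}\ge T^{-3/8}$. A direct computation shows that $\|\kappa\|_{L^2_x}=t^{-1/4}|\xi|^{-5/8}$. Altogether $\|\kappa u^2\|_{L^2_x}\lesssim\e_1^2T^{-6/5}$, and \eqref{dtg} yields
\begin{equation}\label{step1}
i[g(\xi,t_2)-g(\xi,t_1)]=\int_{t_1}^{t_2}e^{iH}\Big[\frac{\N(u(x_\xi(t),t))}{A}-(\partial_tH)\wh f\,\Big]dt+O(\e_1^3T^{-1/5+p}).
\end{equation}

{\bf Step 2.} By \eqref{asymp}, $u(x_\xi(t),t)=A\wh f+R$ with $|R|\lesssim\e_1T^{-7/10+p}$. We also have $|A||\wh f|^2\lesssim\e_1^2T^{-1/2}$ and $|A|^{-1}\lesssim T^{1/2}|\xi|^{-3/4}\le T^{19/20}$. Hence
\[
\frac{|\N(A\wh f+R)-\N(A\wh f)|}{|A|}\lesssim|A||\wh f|^2|R|+\frac{|R|^3}{|A|}\lesssim\e_1^3T^{-23/20+3p}.
\]
So we may replace $u(x_\xi(t),t)$ by $A\wh f$ in \eqref{step1}, at the cost of an error $O(\e_1^3T^{-3/20+3p})$.

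\medskip
{\bf Step 3.} By the definition \eqref{defA} of $A$,
\[
\frac{\N(A\wh f)}{A}=\frac{2|\xi|^{3/2}}{\pi t}\Big[c_0|\wh f|^2\wh f+ic_1e^{-it\tau}\wh f^{\,3}-ic_2e^{it\tau}\wh f\,\big(\overline{\wh f}\,\big)^2-c_3e^{2it\tau}\big(\overline{\wh f}\,\big)^3\Big].
\]
The first term differs from $(\partial_tH)\wh f$ by $O(\e_1^3T^{-2})$. Each of the other three contributes to \eqref{step1} a constant multiple of
\[
\int_{t_1}^{t_2}e^{int\tau}B(t)\,dt,\qquad B:=|\xi|^{3/2}t^{-1}e^{iH}P,\qquad n\in\{-1,1,2\},
\]
where $P$ is a cubic monomial in $\wh f$ and its conjugate. By \eqref{duhamel} and \eqref{bounds}, $|\partial_t\wh f|\le\|\N(u)\|_{L^1}\lesssim\e_1^3T^{-1/2}$. Therefore
\[
|B|+T|\partial_tB|\lesssim\e_1^3T^{-1/2}|\xi|^{3/2}(1+|\xi|)^{-20}\leq\e_1^3T^{-1/2}\tau.
\]
One integration by parts shows that the integral is $O(\e_1^3T^{-1/2})$. This proves Lemma \ref{medium}. \qed

\section{Proof of Lemma \ref{low}}\label{sec6}

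Let $\lambda:=T^{-4/5}$ and $\rho(x):=1+|x|/T$. Fix a smooth function $\varphi:\R\to[0,1]$, supported in $[-1,1]$ and equal to $1$ on $[-1/2,1/2]$. For $t\in J$ we write $u=\ulo+v$ and $v=v_++v_-$, where
\[
\wh{\ulo}:=\varphi(\xi/\lambda)\,\wh u,\qquad v_\pm:=e^{-it\Lambda}h_\pm,\qquad\wh{h_\pm}:=\mathbf 1_{\{\pm\xi>0\}}(1-\varphi(\xi/\lambda))\wh f.
\]
By \eqref{bounds} we have $\|h_\pm\|_Z\lesssim\e_1$ and $\|h_\pm\|_W\lesssim\e_1T^p$. Since $|\xi|\ge\lambda/2$ on the support of $\wh{h_\pm}$,
\[
\|xv_\pm\|_{L^2}\lesssim T\big\||\xi|^{-1/2}\wh{h_\pm}\big\|_{L^2}+\|\partial_\xi\wh{h_\pm}\|_{L^2}\lesssim\e_1T\sqrt{\log(2T)}+\e_1\lambda^{-1}T^p.
\]
Together with \eqref{decay} and \eqref{commute}, this gives
\begin{equation}\label{vbounds}
\|v_\pm\|_{L^\infty}\lesssim\e_1T^{-1/2},\qquad\|\rho v_\pm\|_{L^2}+\|Lv_\pm\|_{L^2}+\lambda^{1/2}\|L\Lambda^{-1}v_\pm\|_{L^2}\lesssim\e_1T^p.
\end{equation}

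{\bf Step 1.} We first estimate $\N(v)$. Since $\partial_x\Lambda^{-1}v_\pm=\pm i\Lambda v_\pm$, the definition of $L$ gives
\[
Lv_\pm=2x\partial_xv_\pm-it\Lambda v_\pm,\qquad L\Lambda^{-1}v_\pm=\pm2ix\Lambda v_\pm-itv_\pm.
\]
Eliminating $\Lambda v_\pm$, we find
\begin{equation}\label{eigen}
4(x/t)^2\partial_xv_\pm=\pm iv_\pm+R_\pm,\qquad R_\pm:=2xt^{-2}Lv_\pm\pm t^{-1}L\Lambda^{-1}v_\pm.
\end{equation}
By \eqref{vbounds}, $\|\rho^{-1}R_\pm\|_{L^2}\lesssim\e_1T^{-3/5+p}$.

Now $\N(v)$ is a linear combination of products $Q=z_1z_2z_3$ with $z_j\in\{v_+,v_-,\overline{v_+},\overline{v_-}\}$. By \eqref{eigen} and its conjugate, each factor satisfies $4(x/t)^2\partial_xz_j=i\sigma_jz_j+R_j$, where $\sigma_j=\pm1$ and $R_j$ obeys the same bound as $R_\pm$. Therefore
\[
i(\sigma_1+\sigma_2+\sigma_3)Q=\partial_x\big[4(x/t)^2Q\big]-8xt^{-2}Q-R_1z_2z_3-z_1R_2z_3-z_1z_2R_3.
\]
By \eqref{vbounds} and H\"older's inequality, $\|\rho^2Q\|_{L^1}\lesssim\e_1^3T^{-1/2+2p}$ and
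\[
\|R_1z_2z_3\|_{L^1}\le\|\rho^{-1}R_1\|_{L^2}\|\rho z_2\|_{L^2}\|z_3\|_{L^\infty}\lesssim\e_1^3T^{-11/10+2p}.
\]
The last two terms satisfy the same bound. The integer $\sigma_1+\sigma_2+\sigma_3$ is odd, hence nonzero. Taking Fourier transforms, we get $|\wh Q(\xi)|\lesssim(|\xi|+T^{-1})\|\rho^2Q\|_{L^1}+\e_1^3T^{-11/10+2p}$. Thus
\begin{equation}\label{Nv}
\sup_{|\xi|\le T^{-3/5}}|\wh{\N(v)}(\xi,t)|\lesssim\e_1^3T^{-11/10+2p},\qquad t\in J.
\end{equation}

{\bf Step 2.} It remains to integrate $|\N(u)-\N(v)|\lesssim|v|^2|\ulo|+|\ulo|^3$ over $\R\times J$. The bound on $\|f\|_Z$ gives
\begin{equation}\label{cube}
\int_\R|\ulo|^3\,dx\le\|\ulo\|_{L^\infty}\|\ulo\|_{L^2}^2\lesssim\e_1^3\lambda^2=\e_1^3T^{-8/5}.
\end{equation}
For the other term we average in time. Suppose that $\wh h$ is bounded and supported in $[-\lambda,\lambda]$. Apply Plancherel's theorem in $t$ to \eqref{rep}, and to its analogue for negative frequencies. This gives
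\begin{equation}\label{smoothing}
\sup_x\|(e^{-it\Lambda}h)(x)\|_{L^2_t(\R)}\lesssim\big\||\xi|^{1/4}\wh h\big\|_{L^2}\lesssim\lambda^{3/4}\|\wh h\|_{L^\infty}=T^{-3/5}\|\wh h\|_{L^\infty}.
\end{equation}
By \eqref{duhamel},
\[
\wh{\ulo}(\xi,t)=e^{-it\Lambda(\xi)}\varphi(\xi/\lambda)\Big[\wh f(\xi,T)-i\int_T^te^{is\Lambda(\xi)}\wh{\N(u)}(\xi,s)\,ds\Big].
\]
Since $\lambda\le T^{-3/5}$, \eqref{smoothing} and Minkowski's inequality give $\sup_x\|\ulo(x,\cdot)\|_{L^2(J)}\lesssim T^{-3/5}(\e_1+M)$. Using \eqref{vbounds} and $\|\rho^{-1}\|_{L^2}\lesssim T^{1/2}$, we conclude that
\begin{equation}\label{cross}
\int_J\int_\R|v|^2|\ulo|\,dx\,dt\le\|\rho v^2\|_{L^2(\R\times J)}\|\rho^{-1}\ulo\|_{L^2(\R\times J)}\lesssim\e_1^2T^p\cdot T^{-1/10}(\e_1+M).
\end{equation}

Combining \eqref{Nv}, \eqref{cube} and \eqref{cross}, we obtain
\[
M\le C\e_1^3T^{-1/10+2p}+C\e_1^2M.
\]
By \eqref{duhamel}, $M$ is finite, so the last term can be absorbed when $C\e_*^2\le1/2$. This proves Lemma \ref{low}, and with it Theorem \ref{main}. \qed

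\end{document}
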